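# Rank one perturbations of Frobenius and Traverso's conjectures for $p$-divisible groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lau, Nicole, and Vasiu bounded the isomorphism number and the isogeny cutoff of a $p$-divisible group in terms of its Newton polygon, and proved that both are semicontinuous on Newton polygon strata. We derive these results, with their sharpness statements, from one elementary formula for the slopes of a rank one perturbation of Frobenius. The bounds need only Dieudonné theory over a field. The semicontinuity needs neither purity nor displays.

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $D\neq0$ be a $p$-divisible group over $k$ of dimension $d$, codimension $c$, height $h=c+d$, and Newton polygon $\nu:[0,h]\to\mathbb R$. Its *isomorphism number* $n_D$ is the least $m\ge1$ for which $E[p^m]\cong D[p^m]$ forces a $p$-divisible group $E$ to be isomorphic to $D$. Asking only that $E$ be isogenous to $D$ defines the *isogeny cutoff* $b_D$.

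The four statements below are due to Lau, Nicole, and Vasiu [LNV]. Our purpose is to give simpler proofs.

### Explicit upper bounds

Traverso [Tr, §40, Conj. 4] predicted that $n_D\le\min\{c,d\}$ when $cd>0$. The main theorem is the corrected form of this conjecture [LNV, Thm. 1.3 and Cor. 1.4].

**Theorem 1.1.** *(a) If $D$ is ordinary, then $n_D=1$. Otherwise*
$$n_D\le\lfloor2\nu(c)\rfloor\le\lfloor 2cd/(c+d)\rfloor .$$

*(b) For all $c,d\ge1$ there is an isoclinic $D$ of codimension $c$ and dimension $d$ with $n_D=\lfloor2cd/(c+d)\rfloor$.*

This is proved in Section 4. Put $j(\nu)=\nu(c)+1$ if $(c,\nu(c))$ is a breakpoint or an endpoint of $\nu$, and $j(\nu)=\lceil\nu(c)\rceil$ if not. Let $a_D=\dim_k\operatorname{Hom}(\alpha_p,D)$. Section 5 treats isogeny cutoffs.

**Theorem 1.2.** *The inequality $b_D\le j(\nu)$ holds, and it is an equality if $a_D\le1$.*

### Families

Let $q_{D,E}$ be the least $m\ge 0$ such that $p^m$ kills the kernel of some isogeny $D\to E$, or $\infty$ if there is no isogeny. Let $q_D=q_{D,D_0}$, where $D_0$ is Oort's minimal group of Newton polygon $\nu$. The group $D_0$ is defined over $\mathbb F_p$, see [Oo2]. In Section 6 we prove:

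**Theorem 1.3.** *Let $\mathscr D$ and $\mathscr E$ be $p$-divisible groups over an $\mathbb F_p$-scheme $S$, each of constant Newton polygon, and let $m\ge0$. Each of the conditions*
$$b_{\mathscr D_{\bar s}}\le m,\qquad n_{\mathscr D_{\bar s}}\le m,\qquad q_{\mathscr D_{\bar s}}\le m,\qquad q_{\mathscr D_{\bar s},\mathscr E_{\bar s}}\le m$$
*on the geometric fibres defines a closed subset of $S$.*

### Lifting of homomorphisms

The proof of Theorem 1.1 (a) also yields the answer given in [LNV] to a question of Zink.

**Corollary 1.4.** *Let $D'$ have codimension $c'$ and Newton polygon $\nu'$, and put $e=\lfloor\nu(c)+\nu'(c')\rfloor$. A homomorphism $D[p^n]\to D'[p^n]$ that extends to level $n+e$ extends to a homomorphism $D\to D'$.*

### Relation with earlier work

The proof of Theorem 1.1 (a) in [LNV] has four ingredients: the description of $n_D$ by Gabber and Vasiu [GV], semicontinuity, Oort's deformation to $a$-number at most one [Oo1], and a detailed study of valuations on cyclic Dieudonné modules. The proof of Theorem 1.3 there uses displays and the purity theorem [dJO]. For isoclinic $D$, Xiao [Xi] obtained the upper bound from Katz's sharp slope estimate [Ka, §1.5] and Vasiu's theorem that $n_D$ is at most the level torsion [Va].

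We use none of these results. Let $(M,F)$ be the Dieudonné module of $D$. Proposition 3.1 computes the slopes of $gF$ when $g-1$ has rank one. If $g\in\mathrm{GL}(M)$, these slopes lie in $[0,1]$. This alone shows that the projector $\pi_\lambda$ onto the part of slope $\lambda$ satisfies
$$v(F^n\pi_\lambda)\ge n\lambda-\nu(c)\qquad(n\in\mathbb Z).$$
Theorem 1.1 (a) follows by successive approximation. The same proposition gives an exact description of $b_D$ (Theorem 5.1), which takes the place of purity.

Several ideas are borrowed. Valuations adapted to $F$ appear in [LNV, §5.1]; see also [CN]. The example in Subsection 4.2 is that of [LNV, §9.2], although we verify it without level torsions. In Section 6 we follow [LNV] in reducing to a single specialization, in the treatment of $q$, and in deducing the case of $n$ from those of $b$ and $q$. The lemmas of Section 2 are classical. The bound for $q_D$ in [LNV], and the identification there of $n_D$ with the level torsion and the endomorphism number, are neither used nor reproved.

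*Terminology.* We write $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$ and $p$-adic valuation $v$. Dieudonné modules are contravariant.

## 2. Preliminaries

An *isocrystal* is a finite-dimensional $K$-vector space $N$ with a $\sigma$-linear bijection $F$. We use the following standard facts from the Dieudonné–Manin theory, see [De, Ch. IV] and [Ka, §1.3].

- We have $N=\bigoplus_{\lambda\in\mathbb Q}N_\lambda$, where $N_\lambda$ is $F$-stable and has a basis fixed by $p^{-a\lambda}F^a$ for some $a\ge1$ with $a\lambda\in\mathbb Z$.
- Let $\lambda_1\le\dots\le\lambda_h$ be the slopes, $\lambda$ being repeated $\dim N_\lambda$ times. After adjoining to $K$ a suitable root of $p$, fixed by $\sigma$, there is a basis with $Fe_i=p^{\lambda_i}e_i$.
- A lattice on which $F$ is bijective has a basis fixed by $F$. Hence $F-1$ is surjective on it, as $\sigma-1$ is surjective on $W$.
- Homomorphisms of isocrystals do not change under extension of the algebraically closed field $k$.

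Let $\pi_\lambda$ be the projector onto $N_\lambda$. The slopes determine, and are determined by, the continuous function
$$\chi_F(\mu)=\sum_{i=1}^h\min\{\lambda_i,\mu\}\qquad(\mu\in\mathbb R).$$

A lattice $M\subset N$ defines $v(x)=\sup\{i\mid x\in p^iM\}$. For a linear or semilinear map $u$ between spaces with lattices, put $v(u)=\inf_{x\ne0}(v(ux)-v(x))$. For $0\neq x\in N_\lambda$, the numbers $v(F^nx)-n\lambda$, $n\in\mathbb Z$, are bounded.

### 2.1. Truncations

The Dieudonné module of $D$ is a lattice $M$ in an isocrystal $N$, stable under $F$ and $V=pF^{-1}$, with $\dim_kM/FM=d$. Its slopes lie in $[0,1]$ and have sum $d$, and $\nu(i)=\lambda_1+\dots+\lambda_i$. Convexity gives $\nu(c)\le cd/h$. The truncation $D[p^m]$ corresponds to $(M/p^mM,F,V)$. For $m\ge1$ let $\Gamma_m=1+p^m\operatorname{End}_W(M)$.

If $(M',F')$ is a second Dieudonné module and $u:N\to N'$ is linear, put $\phi(u)=F'uF^{-1}$. For the next lemma compare [Va, Lemma 1.4.1] and [LNV, §8.2].

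**Lemma 2.1.** *(a) A linear map $\bar u:M/p^mM\to M'/p^mM'$ compatible with Frobenius and Verschiebung has a linear lift $u:M\to M'$ with $v(\phi(u)-u)\ge m$.*

*(b) Up to isomorphism, the Dieudonné modules of the groups $E$ with $E[p^m]\cong D[p^m]$ are the $(M,gF)$ with $g\in\Gamma_m$.*

*Proof.* As $pM\subset FM\subset M$, there are bases $(e_i)$ and $(f_i)$ of $M$ with $f_i=Fe_i$ for $i\le c$ and $e_i=Vf_i$ for $i>c$. For $i\le c$, lift $\bar u(e_i)$ to $e_i'$ and put $f_i'=F'e_i'$. For $i>c$, lift $\bar u(f_i)$ to $f_i'$ and put $e_i'=V'f_i'$. Define $u(e_i)=e_i'$. Then $\phi(u)(f_i)=f_i'$, so both $u$ and $\phi(u)$ lift $\bar u$. This proves (a).

If $\bar u$ is bijective, then so is $u$, and $u^{-1}F'u=gF$ with $g=u^{-1}\phi(u)\in\Gamma_m$. Conversely, for $g\in\Gamma_m$ the operators $gF$ and $Vg^{-1}$ agree with $F$ and $V$ modulo $p^m$. ∎

### 2.2. Twisted polynomials

We use formal series $Q=\sum_{n\in\mathbb Z}a_nX^n$ over $K$, or over $K$ with a root of $p$ adjoined, with the rule $Xa=\sigma(a)X$. They can be multiplied by polynomials. For an irrational number $\mu$ put
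$$v_\mu(Q)=\inf_n\,(v(a_n)+n\mu).$$
Suppose that $Q\ne0$ and that $v(a_n)+n\mu\to\infty$ as $|n|\to\infty$. Since $\mu$ is irrational, exactly one term attains the infimum. Multiplying these terms shows that
$$v_\mu(PQ)=v_\mu(P)+v_\mu(Q)\quad\text{for every polynomial }P.\tag{2.1}$$

**Lemma 2.2** (cf. [De, p. 82]). *Suppose that $x,Fx,\dots,F^{h-1}x$ is a basis of an isocrystal $N$. Let $P$ be the monic polynomial of degree $h$ with $P(F)x=0$. Then $v_\mu(P)=\chi_F(\mu)$.*

*Proof.* Adjoin a root of $p$ and take a basis with $Fe_i=p^{\lambda_i}e_i$. An operator $F-b$ acts on the $i$-th coordinate by $t\mapsto p^{\lambda_i}\sigma(t)-bt$. So we can choose $b_1,\dots,b_h$ in turn, with $v(b_i)=\lambda_i$, such that the first $i$ coordinates of $(F-b_i)\cdots(F-b_1)x$ vanish. Then $P=(X-b_h)\cdots(X-b_1)$ by uniqueness, and (2.1) applies. ∎

## 3. Perturbations of rank one

Let $(N,F)$ be an isocrystal and let $\mu$ be irrational. Put $\pi_+=\sum_{\lambda>\mu}\pi_\lambda$ and $\pi_-=1-\pi_+$, and define
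$$G_n=G_n^\mu=\begin{cases}F^n\pi_+&\text{if }n>0,\\-F^n\pi_-&\text{if }n\le0.\end{cases}$$
Then $v(G_n)-n\mu\to\infty$ as $|n|\to\infty$, for any choice of lattice. For $x\in N$ and a linear form $\xi$ on $N$, let $x\otimes\xi$ be the map $u\mapsto\xi(u)x$. The following is a semilinear version of the identity $\det(A+x\otimes\xi)=\det(A)\,(1+\xi(A^{-1}x))$.

**Proposition 3.1.** *If $g=1+x\otimes\xi$ is invertible, then*
$$\chi_{gF}(\mu)-\chi_F(\mu)=v_\mu(Q),\qquad\text{where}\quad Q=1-\sum_{n\in\mathbb Z}X^{-n}\xi(G_nx).$$

*Proof.* Put $F'=gF$. The span of the $F^ix$, $i\ge0$, is stable under $F$ and $F'$, and these two operators agree on the quotient. We may therefore assume that $x,Fx,\dots,F^{h-1}x$ is a basis of $N$. Let $P$ be as in Lemma 2.2, and put
$$C=1-\sum_{n\ge1}X^{-n}\xi(F^nx).$$
From $F^ix=F'F^{i-1}x-\xi(F^ix)x$ we get by induction
$$F^ix=F'^{\,i}x-\sum_{n=1}^iF'^{\,i-n}\bigl(\xi(F^nx)x\bigr).$$
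The right side is the polynomial part of $X^iC$, evaluated at $F'$ and applied to $x$. Hence $x,F'x,\dots,F'^{\,h-1}x$ is a basis, and the polynomial part $P'$ of $PC$ is monic of degree $h$ with $P'(F')x=0$.

For $u\in N$ put $Z(u)=\sum_{n\in\mathbb Z}X^{-n}\xi(F^nu)$. We have $XZ(u)=Z(Fu)$ and $aZ(u)=Z(au)$ for $a\in K$. Since $P(F)$ kills $x$ and $\pi_-x$, it follows that
$$PZ(x)=PZ(\pi_-x)=0.$$
The series $C+Z(x)$ has no terms of negative degree, so $PC=P(C+Z(x))$ has none. Thus
$$P'=PC=P\,(C+Z(\pi_-x))=PQ.$$
Now apply (2.1) and Lemma 2.2. ∎

From now on $(M,F)$ is the Dieudonné module of $D$. Let $\chi_{\rm ord}$ be the function $\chi$ for $c$ slopes $0$ and $d$ slopes $1$, and put $\beta=\chi_F-\chi_{\rm ord}$. Outside $[0,1]$ the function $\beta$ vanishes. On $[0,1]$ we have $\chi_{\rm ord}(\mu)=d\mu$ and
$$d\mu=\sum_i\lambda_i\mu\ \le\ \sum_i\min\{\lambda_i,\mu\}\ \le\ \lambda_1+\dots+\lambda_c+d\mu.\tag{3.1}$$
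So $0\le\beta(\mu)\le\nu(c)$ for all $\mu$.

**Corollary 3.2.** *For all $n\in\mathbb Z$, all irrational $\mu$, and all slopes $\lambda$,*
$$v(G_n^\mu)\ge n\mu-\beta(\mu)\qquad\text{and}\qquad v(F^n\pi_\lambda)\ge n\lambda-\nu(c).$$

*Proof.* For the first inequality we must show that $v(\xi(G_nx))\ge n\mu-\beta(\mu)$ for $x\in M$ and $\xi\in M^\vee=\operatorname{Hom}_W(M,W)$. After multiplying $\xi$ by a unit, we may assume that $1+\xi(x)$ is a unit. Then $g=1+x\otimes\xi$ lies in $\mathrm{GL}(M)$, so $(M,gF)$ is a Dieudonné module of dimension $d$. Hence $\chi_{gF}\ge\chi_{\rm ord}$, and Proposition 3.1 gives $v_\mu(Q)\ge-\beta(\mu)$. As $\beta(\mu)\ge0$, also $v_\mu(1-Q)\ge-\beta(\mu)$, as required.

If $\mu<\lambda<\mu'$ are close enough to $\lambda$, then $F^n\pi_\lambda=G_n^\mu-G_n^{\mu'}$. Letting $\mu$ and $\mu'$ tend to $\lambda$ gives the second inequality. ∎

## 4. Values of isomorphism numbers

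### 4.1. The upper bound

For $x\in N$ define
$$w(x)=\inf_{\lambda,\ n\in\mathbb Z}\bigl(v(F^n\pi_\lambda x)-n\lambda\bigr).$$
This is a valuation: $w(x+y)\ge\min\{w(x),w(y)\}$ and $w(ax)=v(a)+w(x)$. It satisfies $w(\pi_\lambda x)\ge w(x)$, and $w(Fx)=w(x)+\lambda$ for $x\in N_\lambda$. Corollary 3.2 and the terms with $n=0$ give
$$v(x)-\nu(c)\le w(x)\le v(x).$$

Let $M'\subset N'$ be the Dieudonné module of a group $D'$ as in Corollary 1.4, with its own $v$ and $w$. For a linear map $u:N\to N'$ put $w(u)=\inf_{x\ne0}(w(ux)-w(x))$. This is again a valuation, with $w(u_1u_2)\ge w(u_1)+w(u_2)$ for composites. The last display implies
$$w(u)\ge v(u)-\nu'(c'),\qquad v(u)\ge w(u)-\nu(c).\tag{4.1}$$

The next lemma is the usual solution of $\phi(u)-u=y$ (cf. [LNV, §8.2]). Its point is that nothing is lost when sizes are measured by $w$.

**Lemma 4.1.** *For each linear $y:N\to N'$ there is a linear $u$ with $\phi(u)-u=y$ and $w(u)\ge w(y)$.*

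*Proof.* As $w(\pi_{\lambda'}y\pi_\lambda)\ge w(y)$, we may assume that $y$ is a non-zero element of the summand $H=\operatorname{Hom}_K(N_\lambda,N'_{\lambda'})$. On $H$ we have $w(\phi(u))=w(u)+\lambda'-\lambda$. If $\lambda'>\lambda$, take $u=-\sum_{i\ge0}\phi^i(y)$. If $\lambda'<\lambda$, take $u=\sum_{i\ge1}\phi^{-i}(y)$. If $\lambda'=\lambda$, then $\phi$ is bijective on the lattice $\{u\in H\mid w(u)\ge w(y)\}$, so $\phi-1$ is surjective on it. ∎

*Proof of Theorem 1.1 (a).* Put $\delta=\nu(c)$ and $m=\max\{1,\lfloor2\delta\rfloor\}$. Then $m>\delta$ and $m>2\delta-1$. Let $g=1+y\in\Gamma_m$. By (4.1) we have $w(y)\ge m-\delta>0$. Starting from $u_0=1$, Lemma 4.1 gives $u_1,u_2,\ldots\in\operatorname{End}_K(N)$ with
$$\phi(u_i)-u_i=u_{i-1}y,\qquad w(u_i)\ge i(m-\delta).$$
The sum $f=\sum_{i\ge0}u_i$ converges and satisfies $\phi(f)=f+fy=fg$, that is, $Ff=f\,gF$.

Since $w(f-1)\ge m-\delta>0$, the geometric series shows that $f$ is invertible with $w(f^{-1}-1)\ge m-\delta$. By (4.1),
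$$v(f^{\pm1}-1)\ge m-2\delta>-1.$$
As $v$ takes integer values, $f\in\mathrm{GL}(M)$. So $(M,gF)\cong(M,F)$, and $n_D\le m$ by Lemma 2.1 (b).

If $D$ is ordinary, then $\delta=0$ and $m=1$. Otherwise there is a slope $\lambda\in(0,1)$. If $r$ is its multiplicity, then $r\lambda$ and $r(1-\lambda)$ are positive integers. Hence
$$2\delta\ge2\beta(1/2)=\sum_i\min\{\lambda_i,1-\lambda_i\}\ge1,$$
and $m=\lfloor2\delta\rfloor$. ∎

*Proof of Corollary 1.4.* As $e$ is symmetric in $D$ and $D'$, we may consider maps from $M$ to $M'$. By Lemma 2.1 (a), a homomorphism modulo $p^{n+e}$ has a linear lift $f$ with $v(\phi(f)-f)\ge n+e$. By Lemma 4.1 and (4.1) there is a $u$ with $\phi(u)-u=\phi(f)-f$ and
$$v(u)\ge n+e-\nu(c)-\nu'(c')>n-1.$$
Then $f-u$ is a homomorphism of Dieudonné modules congruent to $f$ modulo $p^n$. ∎

**Remark 4.2.** Let $(M,F)$ be any $F$-crystal over $k$, and let $\delta$ be the largest vertical distance between its Newton and Hodge polygons. We have $\chi_F(\mu)=\min_i(\nu(i)+(h-i)\mu)$. For $g\in\mathrm{GL}(M)$, Mazur's inequality [Ka, §1.4] says that the Newton polygon of $gF$ lies on or above the Hodge polygon of $F$. Hence $\chi_{gF}\ge\chi_F-\delta$. The proofs above therefore give $(M,gF)\cong(M,F)$ for $g\in\Gamma_m$ and $m=\max\{1,\lfloor2\delta\rfloor\}$. Bounds for isoclinic $F$-crystals and for rank two were given in [Xi].

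### 4.2. The lower bound

*Proof of Theorem 1.1 (b).* By Cartier duality we may assume $c\ge d$. Put $m=\lfloor2cd/h\rfloor$, so that $d\le m\le\min\{c,2d\}$. We may assume $m\ge2$. Let
$$P=X^h+p^{2d-m}X^{c-d}+p^d\quad\text{if }c>d,\qquad P=X^h+p^d\quad\text{if }c=d.$$
Let $N$ be the isocrystal with basis $z,Fz,\dots,F^{h-1}z$ and relation $P(F)z=0$. Since $2d-m\ge2d^2/h$, we have $v_\mu(P)=\min\{h\mu,d\}$. By Lemma 2.2, $N$ is isoclinic of slope $d/h$.

Put $e_i=F^iz$ and $e_{-i}=V^iz$ for $i\ge0$. The relation $F^{-d}P(F)z=0$ reads
$$e_c+p^{\min\{c,2d\}-m}e_{c-2d}+e_{-d}=0,$$
with the middle term omitted if $c=d$. Let $M$ be the $W$-span of $e_{-d},\dots,e_c$. Leaving out either $e_c$ or $e_{-d}$ gives a basis of $M$. The first basis shows that $FM\subset M$, and the second that $VM\subset M$. So $M$ belongs to an isoclinic group $D$ of dimension $d$ and codimension $c$.

The vector $F^cz=e_c$ lies in $M\setminus pM$. So does $x=p^mF^{-c}z$: it equals $e_{-d}$ if $c=d$, and the relation gives $x=-e_{-d}-p^{m-d}e_d$ if $c>d$. Choose $y\in p^{m-1}\operatorname{End}_W(M)$ with $y(x)=p^{m-1}z$. Then
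$$\phi^c(y)(z)=p^{-1}F^cz\notin M.\tag{4.2}$$

By Corollary 3.2 the lattices $(p^{-d}F^h)^iM$, $i\in\mathbb Z$, lie between $p^hM$ and $p^{-h}M$. They are defined over $\mathbb Z_p$, because the matrix of $F$ has entries in $\mathbb Z_p$. So they are finite in number, and $F^TM=p^sM$ for some integers $T>c$ and $s$.

Suppose that $n_D\le m-1$. For $t\in k$ with Teichmüller lift $[t]$, put $g=1+[t]y$. Then $(M,gF)\cong(M,F)$, so $(gF)^TM=p^sM=F^TM$. Therefore
$$(gF)^TF^{-T}=\bigl(1+[t]y\bigr)\bigl(1+[t]^p\phi(y)\bigr)\cdots\bigl(1+[t]^{p^{T-1}}\phi^{T-1}(y)\bigr)$$
lies in $\operatorname{End}_W(M)$ for every $t$. All coefficients of this polynomial in $[t]$ then lie in $\operatorname{End}_W(M)$. Otherwise, clearing denominators and reducing modulo $p$ would give a non-zero polynomial vanishing on all of $k$.

Different sets of powers of $p$ have different sums, so the coefficient of $[t]^{p^c}$ is $\phi^c(y)$. This contradicts (4.2). Thus $n_D\ge m$, and equality holds by (a). ∎

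## 5. Values of isogeny cutoffs

The operators $G_n^\mu$ determine $b_D$. The second half of the following proof is the classical argument for the persistence of an exponential dichotomy, cf. [Co].

**Theorem 5.1.** *For $m\ge1$ we have $b_D\le m$ if and only if*
$$v(G_n^\mu)>n\mu-m\quad\text{for all }n\in\mathbb Z\text{ and all irrational }\mu.\tag{5.1}$$

*Proof.* Suppose that (5.1) fails for $(n,\mu)$. Choose $x\in p^mM$ and $\xi\in M^\vee$ with $v(\xi(G_nx))\le n\mu$, and form $Q$ as in Proposition 3.1. If $n\ne0$, the inequality is strict, so $v_\mu(Q)<0$. If $n=0$, multiply $\xi$ by an element of $W$ so that $\xi(G_0x)=1$. Then $Q$ has no constant term, so $v_\mu(Q)\ne0$ because $\mu$ is irrational. In both cases $g=1+x\otimes\xi\in\Gamma_m$ satisfies $\chi_{gF}\neq\chi_F$. Hence $b_D>m$.

Conversely, assume (5.1) and let $g\in\Gamma_m$. The operator $F'=Fg$ is conjugate to $gF$. Let $\lambda_1'\le\dots\le\lambda_h'$ be its slopes, and fix an irrational $\mu$. We claim that the part of $(N,F)$ with slopes $<\mu$ meets the part of $(N,F')$ with slopes $>\mu$ only in $0$.

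Let $u_0\neq0$ lie in both. Put $u_i=F'^{\,i}u_0$ and $y_i=(g-1)u_i$. Then $v(u_i)-i\mu\to\infty$, so this quantity is minimal at some $i=n\ge0$. We have $u_{i+1}=Fu_i+Fy_i$. Solve this recursion for $\pi_+u_n$ forwards from $\pi_+u_0=0$, and for $\pi_-u_n$ backwards from an index $T>n$. Adding the results gives
$$u_n=\sum_{i=0}^{T-1}G_{n-i}\,y_i-G_{n-T}\,u_T.$$
By (5.1), $v(G_{n-i}y_i)>(n-i)\mu+v(u_i)\ge v(u_n)$. Also $v(G_{n-T}u_T)>(n-T)\mu-m+v(u_T)$, which exceeds $v(u_n)$ for large $T$. This contradiction proves the claim.

Thus, for every irrational $\mu$, the operator $F'$ has at least as many slopes $<\mu$ as $F$. So $\lambda_i'\le\lambda_i$ for all $i$. Both sequences have sum $d$, hence they coincide, and $b_D\le m$. ∎

*Proof of Theorem 1.2.* If $D$ is ordinary, that is if $a_D=0$, then $b_D=1=j(\nu)$. Assume that $D$ is not ordinary. By (3.1), $\beta(\mu)=\nu(c)$ holds exactly when $\lambda_c\le\mu\le\lambda_{c+1}$. So $\nu(c)$ is the supremum of $\beta$ on the irrational numbers, and it is attained there if and only if $(c,\nu(c))$ is a breakpoint. In that case $\nu(c)$ is an integer. Hence $j(\nu)$ is the least integer that exceeds $\beta(\mu)$ for all irrational $\mu$. Corollary 3.2 and Theorem 5.1 now give $b_D\le j(\nu)$.

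Let $a_D=1$. Write $M=M^{\rm ord}\oplus M^0$, with $M^{\rm ord}$ ordinary and with $F,V$ nilpotent on $M^0/pM^0$. Let $z\in M^0$ span the line $M^0/(FM^0+VM^0)$, and let $r=\dim_kM^0/VM^0$. Then $z,\dots,F^{r-1}z$ is a basis of $M^0/VM^0$, and $F^rz\in VM^0$. It follows that $Fz,\dots,F^rz$ is a basis of $FM^0/pM^0$, so $z,\dots,F^rz$ are independent modulo $p$.

Choose $\xi\in M^\vee$ with $\xi(F^rz)=1$ that vanishes on $M^{\rm ord}$ and on $z,\dots,F^{r-1}z$. Put $g=1+z\otimes\xi\in\mathrm{GL}(M)$. Then $gF$ permutes the above basis of $M^0/VM^0$ cyclically. So $(M^0,gF)$, of codimension $r$, has $r$ slopes equal to $0$, and $(M,gF)$ is ordinary. Proposition 3.1 gives $v_\mu(Q)=-\beta(\mu)$ for all irrational $\mu$.

If $1\le m<j(\nu)$, choose an irrational $\mu$ with $\beta(\mu)\ge m$. Then $v_\mu(1-Q)\le-m$, so (5.1) fails and $b_D>m$. ∎

## 6. Semicontinuity

Fix $\nu$, and let $\varepsilon$ be the diagonal matrix with $c$ entries $1$ followed by $d$ entries $p$. For a perfect ring $R$ and $A\in\mathrm{GL}_h(W(R))$, let $M_A$ be $W(R)^h$ with the operator $F=A\varepsilon\sigma$.

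### 6.1. Going down

In this subsection $L$ is the completed algebraic closure of $k((t))$, and $R$ is its valuation ring, with maximal ideal $\mathfrak m$ and residue field $k$. Put $B=W(R)[1/p]$. Each $M_A$ has a generic fibre over $L$ and a special fibre over $k$. Since $B\cap p^iW(L)=p^iW(R)$, the valuation $v$ of a matrix over $B$ can only increase on passing from the generic to the special fibre.

The next lemma is a variant of [Ka, Thm. 2.7.4]; see also [OZ]. We include a proof based on Dwork's trick.

**Lemma 6.1.** *If both fibres of $M_A$ have the same slopes, then $M_A[1/p]\cong N\otimes_KB$, compatibly with $F$, for an isocrystal $N$ over $k$.*

*Proof.* We prove this for every summand $\mathcal N=eM_A[1/p]$ whose fibres have the same slopes, where $e$ is a $B$-linear idempotent commuting with $F$. We use induction on the number of slopes. Let $\lambda$ be the least one, and let $\bar x_1,\dots,\bar x_r$ be a basis of the slope $\lambda$ part of the special fibre, fixed by $\Phi=p^{-a\lambda}F^a$. As $\lambda$ is also the least generic slope, the matrices of the $\Phi^ne$, $n\ge0$, have entries in $p^{-s}W(R)$ for a fixed $s$.

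Lift $\bar x_i$ to $y_i\in\mathcal N$. Then $\Phi y_i-y_i$ has entries in $W(\mathfrak m)[1/p]$. The ring $W(R)$ is complete for $t$-adic convergence of Witt coordinates, and $\sigma^n(b)\to0$ for $b\in W(\mathfrak m)$. So $\Phi^n(\Phi y_i-y_i)$ tends to $0$ with bounded denominators. Hence $x_i=\lim_n\Phi^ny_i\in\mathcal N$ exists and is a $\Phi$-fixed lift of $\bar x_i$.

The $x_i$ are independent over the fixed field of $\sigma^a$. Being fixed by $\Phi$, they are then independent over $W(L)[1/p]$. So the generic projector of slope $\lambda$ has the form $\pi_\lambda u=\sum_i\xi_i(u)x_i$, with linear forms $\xi_i$ over $W(L)[1/p]$.

For $u\in\mathcal N$, the elements $\sigma^{an}(\xi_i(u))=\xi_i(\Phi^nu)$, $n\ge0$, lie in a finitely generated $W(R)$-module. After multiplication by a power of $p$ this module lies in $W(L)$, and each Witt coordinate is bounded on it. But $\sigma$ raises the coordinates to the $p$-th power. Hence $\xi_i(u)\in B$.

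Thus $\pi_\lambda$ is defined over $B$, with image $\bigoplus Bx_i$. The space $\bigoplus Kx_i$ is stable under $F$, because each $Fx_i$ is fixed by $\Phi$. Apply the induction hypothesis to the kernel of $\pi_\lambda$ in $\mathcal N$. ∎

**Proposition 6.2.** *Suppose that all fibres of $M_A$ and $M_{A'}$ have Newton polygon $\nu$. Then the numbers $b$ and $n$ of $M_A$, and the distance $q$ between $M_A$ and $M_{A'}$, are at most as large on the special fibre as on the generic fibre.*

*Proof.* By Lemma 6.1 the operators $G_n^\mu$ of the two fibres come from common matrices over $B$. So (5.1) passes from the generic to the special fibre. This settles $b$.

The condition $q\le m$ means that there is an isomorphism $f$ of isocrystals with $v(f)\ge0$ and $v(f^{-1})\ge-m$. By Lemma 6.1 and the last fact recalled at the start of Section 2, such an $f$ on the generic fibre is defined over $B$, as is $f^{-1}$. Specializing $f$ settles $q$.

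Let $m$ be the isomorphism number of the generic fibre of $M_A$, and let $g\in\mathrm{GL}_h(W)$ be congruent to $1$ modulo $p^m$. The generic fibres of $M_A$ and $M_{gA}$ are isomorphic. Since $b\le n$, the case of $b$ shows that the special fibre of $M_{gA}$ has Newton polygon $\nu$. The case of $q$ then shows that the special fibres have distance $0$, so they are isomorphic. By Lemma 2.1 (b) this settles $n$. ∎

### 6.2. Arbitrary base schemes

Besides Chevalley's theorem we use two standard facts over a perfect ring $R$. First, the Newton polygon strata of $M_A$ are locally closed in $\operatorname{Spec}R$ [Ka, Thm. 2.3.1]. Second, a $p$-divisible group over $R$ has a Dieudonné module $\mathcal M$, which is finite projective over $W(R)$ and compatible with base change, with $\mathcal M/F\mathcal M$ projective over $R$ [BBM]. Zariski locally $\mathcal M$ therefore has bases as in the proof of Lemma 2.1, and so has the form $M_A$.

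*Proof of Theorem 1.3.* The third condition is the fourth with $\mathscr E$ constant and minimal. If $\mathscr D$ and $\mathscr E$ have different Newton polygons, the fourth condition never holds. So we may assume that both have polygon $\nu$.

Put $l=m+h+1$, and let $Y$ be the scheme of finite type over $\mathbb F_p$ with $Y(R)=\mathrm{GL}_h(W_l(R))$. By Theorem 1.1, a geometric point $A$ of $Y$ determines $M_A$ up to isomorphism. Let $Y_\nu\subset Y$ be the locally closed locus of Newton polygon $\nu$.

For $0\le i\le m$, the distance between $M_A$ and $M_{A'}$ is at most $i$ if and only if there is a homomorphism $M_A/p^l\to M_{A'}/p^l$ whose cokernel is killed by $p^i$. Necessity is clear. Conversely, by Corollary 1.4 such a map agrees modulo $p^{i+1}$ with a homomorphism $f:M_A\to M_{A'}$. Then $p^iM_{A'}\subset f(M_A)$ by Nakayama's lemma.

This criterion asks for the solvability of polynomial equations over $\mathbb F_p$ in the Witt coordinates. So it defines a constructible subset of $Y\times Y$, independently of the algebraically closed field used.

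For $m\geq1$ and $A\in Y_\nu$, the condition $n\le m$ says that every $A'\equiv A\pmod{p^m}$ has distance $0$ from $A$. The condition $b\le m$ says that every such $A'$ lies in $Y_\nu$. Hence these conditions also define constructible sets, independently of the field. For $m=0$ these two sets are empty.

Every specialization in $Y_\nu$ or $Y_\nu\times Y_\nu$ is realized by a $k[[t]]$-point for some algebraically closed $k$, hence by a point over the ring $R$ of Subsection 6.1. The corresponding matrices lift to $W(R)$. By Proposition 6.2 our three constructible sets are stable under specialization. So they are closed in $Y_\nu$, respectively in $Y_\nu\times Y_\nu$.

Finally, closedness is local on $S$ and is unaffected by perfection. So we may assume that $S$ is affine and perfect, and that $\mathscr D$ and $\mathscr E$ have Dieudonné modules $M_A$ and $M_{A'}$. The sets in the theorem are the inverse images of the above closed sets under the morphisms defined by $A$ and by $(A,A')$ modulo $p^l$. ∎

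## References

[BBM] P. Berthelot, L. Breen, and W. Messing, *Théorie de Dieudonné cristalline II*, Lecture Notes in Math. **930**, Springer, 1982.

[Co] W. A. Coppel, *Dichotomies in stability theory*, Lecture Notes in Math. **629**, Springer, 1978.

[CN] C. Cornut and M.-H. Nicole, Cristaux et immeubles, *Bull. Soc. Math. France* **144** (2016), 125–143.

[dJO] A. J. de Jong and F. Oort, Purity of the stratification by Newton polygons, *J. Amer. Math. Soc.* **13** (2000), 209–241.

[De] M. Demazure, *Lectures on $p$-divisible groups*, Lecture Notes in Math. **302**, Springer, 1972.

[GV] O. Gabber and A. Vasiu, Dimensions of group schemes of automorphisms of truncated Barsotti–Tate groups, *Int. Math. Res. Not.* (2013), 4285–4333.

[Ka] N. Katz, Slope filtration of $F$-crystals, *Astérisque* **63** (1979), 113–163.

[LNV] E. Lau, M.-H. Nicole, and A. Vasiu, Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups, *Ann. of Math.* **178** (2013), 789–834; arXiv:0912.0506.

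[Oo1] F. Oort, Newton polygon strata in the moduli space of abelian varieties, in *Moduli of abelian varieties*, Progr. Math. **195**, Birkhäuser, 2001, 417–440.

[Oo2] F. Oort, Minimal $p$-divisible groups, *Ann. of Math.* **161** (2005), 1021–1036.

[OZ] F. Oort and Th. Zink, Families of $p$-divisible groups with constant Newton polygon, *Doc. Math.* **7** (2002), 183–201.

[Tr] C. Traverso, Specializations of Barsotti–Tate groups, in *Symposia Mathematica* **XXIV**, Academic Press, 1981, 1–21.

[Va] A. Vasiu, Reconstructing $p$-divisible groups from their truncations of small level, *Comment. Math. Helv.* **85** (2010), 165–202.

[Xi] X. Xiao, Computing isomorphism numbers of $F$-crystals using the level torsions, *J. Number Theory* **132** (2012), 2817–2835; arXiv:1111.2483.
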